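\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
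\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Chow Stability of Projective Bundles in the Whole Adiabatic Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seyyedali proved that the projectivization of a stable bundle over a cscK manifold $(X,L)$ with discrete automorphism group is Chow stable with respect to $\cO(d)\otimes L^k$, for $d$ fixed and $k$ large. We prove this on a whole cone $d\ge1$, $k\ge t_0d$. We also remove the hypothesis on automorphisms. It is replaced by a Chern number inequality for the one-parameter subgroups of $\Aut(X,L)$, which is sufficient in its strict form and necessary in its weak form. Over projective space, the strict inequality holds whenever the divisor of jumping lines is GIT stable.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic vector bundle is Mumford polystable exactly when it carries a Hermitian-Einstein metric (\cite{D1}, \cite{UY}). A projective manifold is Chow polystable exactly when it carries a balanced metric (\cite{Zh}). Donaldson \cite{D2} showed that, in the absence of continuous automorphisms, a constant scalar curvature K\"ahler (cscK) metric yields balanced metrics on all high powers of the polarization. The two theories meet on projective bundles. Morrison \cite{Mo} related Chow stability of a ruled surface to stability of the underlying bundle, and Seyyedali \cite{S1} extended one direction of this to arbitrary rank and dimension.

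Let $(X,L)$ be a polarized manifold of dimension $m$ and $E$ a vector bundle of rank $r\ge2$ on $X$. Let $\pi:Y=\PP E^*\to X$ be the projection, so that $\pi_*\cO(d)=S^dE$. Put
$$n=m+r-1,\qquad L_{d,k}=\cO(d)\otimes\pi^*L^k .$$
The main theorem of \cite{S1} is contained in the case $d=1$ of the following.

\begin{thm}\label{A}
Suppose that $c_1(L)$ contains a cscK metric, $\Aut(X,L)/\C^*$ is discrete and $E$ is Mumford stable. Then there is $t_0$ such that $(Y,L_{d,k})$ is Chow stable for all $d\ge1$ and all $k\ge t_0d$.
\end{thm}

This fails when $X$ has continuous automorphisms, even if $Y$ has none (Corollary \ref{C}). We now describe the condition which is needed. Let $G$ be the identity component of the subgroup of $\Aut(X,L)$ acting trivially on the Deligne pairing $\langle L,\dots,L\rangle$. It is a finite cover of $\Aut^0(X,L)/\C^*$. Given $\lambda:\C^*\to G$, glue $(X,L)\times\C$ to $(X,L)\times(\PP^1\setminus0)$ by $\lambda$. The result is a family $(\cX,\cL)\to\PP^1$ with $\cL^{m+1}=0$. It carries a $\C^*$-action which is trivial on the factor $X$ of the second chart. A \emph{model} of $E$ is an equivariant reflexive sheaf $\cE$ on $\cX$ which extends the pull back of $E$ on the second chart.

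Let $\tau_j$ be the Todd classes of the tangent bundle (relative to $\PP^1$ in the case of $\cX$), and let $\bar\tau=m\,\tau_1L^{m-1}/L^m$. For a sheaf of rank $r$ and $d\in\mathbb N\cup\{\infty\}$, set
$$\gamma=\frac{c_1}{r},\qquad \delta=\frac{2rc_2-(r-1)c_1^2}{2r^2(r+1)},\qquad \Theta_d=r\delta-\gamma\tau_1-\frac{\tau_2}{d}.$$
Define
\begin{equation}\label{w}
w_d(\lambda,\cE)=\frac{\Theta_d(\cE)\,\cL^{m-1}}{(m-1)!}+\bar\tau\,\frac{\gamma(\cE)\,\cL^m}{m!},\qquad w_d(\lambda)=\inf_{\cE}w_d(\lambda,\cE).
\end{equation}
The terms not involving $\delta$ add up to a character of $\operatorname{Lie}G$. So for semisimple $G$ only the discriminant $\delta(\cE)\cL^{m-1}$ remains, and $d$ plays no role.

Let $\widehat G$ be the linear algebraic group of pairs formed by an element of $G$ and a lift of it to $E$. Let $T\subset\widehat G$ be a maximal compact torus, with Lie algebra $\ft$ and image $\bar T\subset G$. It acts on every $L_{d,k}$.

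\begin{Def}
$E$ is \emph{$d$-semistable} if $w_d(\lambda)\ge0$ for all $\lambda$, and \emph{$d$-stable} if $w_d(\lambda)>0$ for all nontrivial $\lambda$. It is \emph{$d$-polystable} if $w_d(\lambda)\ge0$ for all $\lambda$ commuting with $\bar T$, with equality only if $\lambda$ lies in $\bar T^{\C}$.
\end{Def}

Our main result makes no assumption on the automorphisms of $X$ or $Y$.

\begin{thm}\label{B}
Suppose that $c_1(L)$ contains a cscK metric and that $E$ is Mumford polystable.
\begin{enumerate}
\item Let $\Sigma$ be a closed subset of $\mathbb N\cup\{\infty\}$, for instance one point or the whole set. Suppose that $E$ is $d$-polystable for all $d\in\Sigma$. Then there is $t_0$ such that, for all finite $d\in\Sigma$ and all $k\ge t_0d$, $(Y,L_{d,k})$ is Chow polystable if and only if the Chow weight of $T$ vanishes. If $E$ is moreover Mumford stable and $d$-stable, then $(Y,L_{d,k})$ is Chow stable.
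\item Conversely, suppose that $(Y,L_{d_i,k_i})$ is Chow semistable for a sequence with $k_i/d_i\to\infty$ and $d_i\to d\in\mathbb N\cup\{\infty\}$. Then $E$ is $d$-semistable.
\end{enumerate}
\end{thm}

If $G$ is trivial, $d$-stability is an empty condition and we obtain Theorem \ref{A}. Over projective space the condition can be checked by classical invariant theory.

\begin{cor}\label{C}
Let $(X,L)=(\PP^m,\cO(1))$ with $m\ge2$.
\begin{enumerate}
\item Let $E$ be Mumford stable and trivial on a general line. If its divisor of jumping lines is GIT stable under $SL(m+1)$, then there is $t_0$ such that $(Y,L_{d,k})$ is Chow stable for all $d\ge1$ and $k\ge t_0d$. This applies to the general stable rank $2$ bundle on $\PP^2$ with $c_1=0$ and $c_2\ge3$.
\item There is a Mumford stable rank $2$ bundle on $\PP^2$ such that $Y$ has no nonzero holomorphic vector field and $(Y,L_{d,k})$ is Chow unstable whenever $k/d$ is large.
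\end{enumerate}
\end{cor}

In the setting of Theorem \ref{A}, two parts of the cone were known. Seyyedali \cite{S2} proved Chow stability for $k\ge k_0(d)$. The cscK metrics of Hong \cite{H1}, together with \cite{D2}, give it for $t=k/d$ large and $d\ge d_0(t)$. Neither argument controls its threshold, so infinitely many pairs $(d,k)$ could lie between the two regions. Ross and Thomas \cite{RT} showed that Mumford unstable bundles give K-unstable $Y$. Strictly Mumford semistable bundles are studied in \cite{KR} and \cite{OS}, again with discrete automorphism group. For bases with vector fields, Hong \cite{H2} related cscK metrics on $Y$ to a moment map condition for the action of $\Aut(X)$ on the moduli of bundles. The idea of using such a moment map is taken from his work; a related coupling appears in \cite{AGG}. Karnik \cite{Ka} studied the action of $SL(3)$ on moduli of plane bundles by means of jumping lines.

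Theorem \ref{B} does not decide the borderline case in which $E$ is $d$-semistable but not $d$-polystable. The constant $t_0$ is not effective.

Part (1) is proved by constructing balanced metrics. For a metric on $L_{d,k}$ with curvature $\Omega>0$, the \emph{Bergman function} is $\sum|s_i|^2$, where the $s_i$ form an orthonormal basis of $H^0(Y,L_{d,k})$ for the volume form $\Omega^n/n!$. Let $\rho$ be its multiple with mean value $1$. Fix a $T$-invariant K\"ahler form $\alpha$ on $Y$, and use it to define $C^s$ norms.

\begin{thm}\label{D}
Under the hypotheses of Theorem \ref{B}(1), for every $Q$ there is $t_0$ with the following property. For all finite $d\in\Sigma$ and $k\ge t_0d$, there are a $T$-invariant metric on $L_{d,k}$ and a Hamiltonian $\theta$ of an element of $\ft$ such that
\begin{equation}\label{almost}
\Omega\ge k^{-1}\alpha,\qquad\|\Omega\|_{C^8}\le k^2,\qquad\|\theta\|_{C^2}\le k,\qquad\|\rho-1-\theta\|_{C^0}\le k^{-Q}.
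\end{equation}
\end{thm}

Such metrics can be perturbed to balanced ones as soon as $Q$ exceeds a number independent of $d$ and $k$. Hence only finitely many correction steps are needed, and polynomial losses in each step do no harm. This allows us to cover the cone by two constructions. When $d$ is less than a small power of $k$, we expand the Bergman kernel of $S^dE\otimes L^k$ on $X$. Otherwise we expand the Bergman kernel on $Y$ in both $1/d$ and $d/k$.

Section 2 shows that $d$-polystability gives a zero of the moment map. Sections 3 and 4 contain the perturbation argument. The two expansions are obtained in Section 5, and Theorem \ref{D} is proved in Section 6. Theorem \ref{B} and Corollary \ref{C} are proved in Section 7.

\section{The Moment Map on the Space of cscK Metrics}

From now on $c_1(L)$ contains a cscK metric and $E=\bigoplus E_i$ is a sum of stable bundles of equal slope. We choose $T$ to contain the unit scalars of each $E_i$.

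Metrics on line bundles are written additively, and $dd^c=\frac{i}{2\pi}\partial\db$. The curvature $F_h$ of a hermitian metric $h$ is normalized so that $\tr F_h$ represents $c_1$, and $F_h^0$ is its trace-free part. Characteristic classes and their Chern--Weil forms have the same names. Given a K\"ahler form $\beta$ on $X$ and a $(j,j)$-form $\chi$, define $\langle\chi\rangle$ by
$$\chi\wedge\frac{\beta^{m-j}}{(m-j)!}=\langle\chi\rangle\,\frac{\beta^m}{m!}.$$
For $j=1$ this is the contraction $\Lambda\chi$, and the cscK equation reads $\langle\tau_1\rangle=\bar\tau$.

Let $\cC$ be the $G$-orbit of a metric on $L$ with cscK curvature. By the Matsushima--Lichnerowicz theorem, $G$ is reductive and $\cC$ is its symmetric space. For $\sigma\in\cC$ put $\beta_\sigma=dd^c\sigma$. The tangent space $T_\sigma\cC$ consists of the Killing potentials of mean zero. The fixed locus $\cC^T$ is the symmetric space of the centralizer of $\bar T$.

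Let $h_\sigma$ be a direct sum of $\beta_\sigma$-Hermitian-Einstein metrics on the $E_i$, chosen smoothly in $\sigma$. It is $T$-invariant when $\sigma\in\cC^T$. Define a one-form on $\cC$ by
$$\mu_d(\sigma)(f)=\int_Xf\,\langle\Theta_d(\beta_\sigma,h_\sigma)\rangle\,\frac{\beta_\sigma^m}{m!}.$$

Let $\mathcal I_d(\sigma,h)$ be the Bott--Chern functional (\cite{D1}, \cite{BGS}) of the polynomial in \eqref{w}, with $TX$ metrized by $dd^c\sigma$. Its first variation is found by replacing one curvature factor at a time by the variation of the corresponding metric. For metrics depending on a complex parameter, $dd^c\mathcal I_d$ is the fibre integral of the Chern--Weil form. Put $\cF_d(\sigma)=\mathcal I_d(\sigma,h_\sigma)$.

\begin{lem}\label{convex}
The differential of $\cF_d$ is $\mu_d$, and $\cF_d$ is convex. If its Hessian vanishes in the direction of a Killing potential, the corresponding holomorphic vector field lifts to $E$. Moreover $\cF_d$ is affine on the $\bar T^\C$-orbits in $\cC^T$.
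\end{lem}

\begin{proof}
Let $\dot\sigma=f$. The metric on $L$ contributes $\mu_d(f)$, because $\Lambda\gamma$ is constant and $f$ has mean zero. The metric on $E$ contributes nothing, because $\Lambda F^0=0$ and $\langle\tau_1\rangle=\bar\tau$. In particular $\cF_d$ is independent of the choice of $h_\sigma$. The metric on $TX$ contributes the integrals of $dd^cf$ against constant multiples of the harmonic forms $\beta$ and $\operatorname{Ric}\beta$, and these vanish.

Along a geodesic, complexify the parameter to $z$ and pull back by the flow. Then $\sigma$ is constant and $E$ moves in a holomorphic family. The terms of \eqref{w} not involving $\delta$ now cancel as forms. Since $\Lambda F^0=0$ on each fibre, the fibre integral of $\delta\wedge\beta^{m-1}$ is a positive multiple of $\|\iota_{\partial_z}F^0\|_{L^2}^2\,i\,dz\wedge d\bar z$. This proves convexity.

The form $\iota_{\partial_z}F$ represents the obstruction to lifting the vector field. Its trace is $\db$-exact, since a connected linear group acts trivially on $\operatorname{Pic}X$. This gives the second claim. Along a $\bar T^\C$-orbit the family of hermitian bundles can be taken constant, which gives the last one.
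\end{proof}

Let $\sigma\in\cC$ be invariant under $\lambda(S^1)$. Put the constant metric $\sigma$ on $\cL$ over the first chart of $\cX$. Read in the second chart at $|z|^2=e^{-s}$, it defines a geodesic $\sigma(s)$ in $\cC$.

\begin{prop}\label{slope}
We have $\lim_{s\to\infty}\cF_d(\sigma(s))/s=w_d(\lambda)$, and the infimum in \eqref{w} is attained.
\end{prop}

\begin{proof}
Let $\cE$ be a model, with fibres $E_z$ in the first chart. Being reflexive, it is locally free away from a subset of the central fibre of codimension at least $3$ in $\cX$. Choose a smooth equivariant blow up $\widetilde\cX$, centred over this subset, on which the pull back of $\cE$ modulo torsion is locally free. This does not change the numbers in \eqref{w}. An $S^1$-invariant metric on the resulting bundle gives metrics $h'_z$ on $E_z$ for $z\ne0$. Extend the constant metrics on $\cL$ and $T_{\cX/\PP^1}$ invariantly from $|z|\le1$ to $\cX$. Integrating $dd^c\mathcal I_d$ over $\PP^1\setminus0$ shows that $\mathcal I_d(\sigma(s),h'_z)$ has limit slope $w_d(\lambda,\cE)$.

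For a submanifold $Z\subset X$ of dimension $q$, let
$$\cM_Z(h,h')=\int_Z\widetilde\delta\wedge\beta_\sigma^{q-1},\qquad dd^c\widetilde\delta=\delta(h)-\delta(h'),$$
where $\widetilde\delta$ is the Bott--Chern form. This is the conformally invariant version of Donaldson's functional. On a polystable bundle it is minimized by the Hermitian-Einstein metric. Put $I_Z(z)=\inf_h\cM_Z(h,h'_z)\le0$. Then
$$\cF_d(\sigma(s))=\mathcal I_d(\sigma(s),h'_z)+\tfrac{r}{(m-1)!}\,I_X(z),$$
so the slope of $\cF_d$ is at most $w_d(\lambda,\cE)$. It remains to find a model for which $I_X$ is bounded along some sequence $z_i\to0$.

By Langton's theorem \cite{La}, finitely many elementary modifications along maximal destabilizing subsheaves make $E_0$ torsion-free and Mumford semistable. These subsheaves are $\C^*$-invariant, so the result is again a model. We now reduce to a curve, following the method of \cite{D1}.

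Suppose that $q\ge2$, that $E_0|_Z$ is torsion-free and semistable, and that the summands of $E_z|_Z$ are stable for general $z$. By the restriction theorems of Mehta and Ramanathan \cite{MR} and the openness of stability, the same holds on the divisor $Z'$ of a general section $u\in H^0(Z,L^a)$, for a suitable large $a$. Scale $u$ so that $|u|\le1$. The Poincar\'e--Lelong formula gives
$$\cM_{Z'}(h,h'_z)-a\cM_Z(h,h'_z)=\int_Z\log|u|^2\,\big(\delta(h)-\delta(h'_z)\big)\wedge\beta_\sigma^{q-2}.$$
Take $h$ Hermitian-Einstein on $Z$. Then $\delta(h)\wedge\beta_\sigma^{q-2}\ge0$ by the Kobayashi--L\"ubke inequality. If $\widetilde\omega$ is a K\"ahler form on $\widetilde\cX$, we get
$$aI_Z(z)\ge I_{Z'}(z)-C\int_{Z\times\{z\}}\big|\log|u|^2\big|\,\widetilde\omega^q .$$
The mass of $\widetilde\omega^q$ on $Z\times\{z\}$ is independent of $z\neq0$, and $L^a$ has no base points. Hence the mean of the last integral over a small sphere in $H^0(Z,L^a)$ is bounded independently of $z$. By Fatou's lemma, for almost every $u$ the integral is bounded along a subsequence of any given sequence $z_i\to0$.

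By induction we may therefore assume that $Z$ is a curve. Then $\cE$ is locally free near $Z\times\{0\}$, and $h'_z|_Z$ is smooth up to $z=0$. Since $E_0|_Z$ is semistable, a theorem of Faltings \cite{Fa} gives a bundle $W$ on $Z$ with $H^0(E_0\otimes W)=H^1(E_0\otimes W)=0$. Fix a metric on $W$. After a conformal change, $\det h'_z$ has constant curvature. Let $h_z$ be a Hermitian-Einstein metric with the same determinant. The anomaly formula for Quillen metrics (\cite{D1}, \cite{BGS}) reads
$$c\,I_Z(z)=\log\det\Box(h'_z)-\log\det\Box(h_z),\qquad c>0,$$
where $\det\Box$ is the regularized determinant of $\db^*\db$ on $E_z\otimes W$. The first term is bounded near $z=0$, where the operator is invertible. The determinant, extended by zero, is a continuous gauge invariant function of the connection. Unitary connections with fixed central curvature form a compact set modulo gauge, so $\det\Box(h_z)$ is bounded above. Thus $I_Z$ is bounded below near $0$.
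\end{proof}

\begin{prop}\label{zero}
Suppose that $E$ is $d$-polystable.
\begin{enumerate}
\item $\cF_d$ has a critical point $\sigma_d$ on $\cC^T$, unique up to $\bar T^\C$. Its Hessian is nondegenerate transversally to the orbit.
\item Every $T$-invariant holomorphic vector field on $Y$ which has a zero comes from $\ft^\C$.
\end{enumerate}
A $d$-stable bundle is $d$-polystable and has $\bar T=1$.
\end{prop}

\begin{proof}
By Lemma \ref{convex} and Proposition \ref{slope}, $w_d$ is linear on the one-parameter subgroups of $\bar T^\C$. This proves the last claim. It also shows that $\cF_d$ is $\bar T^\C$-invariant on $\cC^T$ when $E$ is $d$-polystable.

Fix $\sigma\in\cC^T$ and a maximal torus $S\supset\bar T$ of its stabilizer. The limit slope of $\cF_d$ is a convex, positively homogeneous function $w$ on $\operatorname{Lie}S$. On the lattice it equals $w_d$, whose values are rational with bounded denominator. By an argument of Thurston \cite{Th}, $w$ is the maximum of finitely many rational linear forms. Indeed, let $w$ be differentiable at $\xi\neq0$, and let lattice points $v_i$ tend to infinity in the direction of $\xi$. Then $w(v_i+v)-w(v_i)\to dw_\xi(v)$. So the differentials of $w$, which are bounded, lie in a lattice.

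Thus $w\ge0$, and $\{w=0\}$ is a rational cone. It must be $\operatorname{Lie}\bar T$. Hence $\cF_d$ has positive slope on every ray from $\sigma$ in $\cC^T$ orthogonal to the orbit. By convexity it is proper on the union of these rays, and so it has a minimum on $\cC^T$.

The identity component of the centralizer of $T$ in $\widehat G$ is $T^\C\times U$, with $U$ unipotent. A null direction of the Hessian gives a Killing field which lifts to $E$. After averaging over $T$, the lift lies in $\ft^\C\oplus\operatorname{Lie}U$. A Killing field is semisimple, so it lies in $\operatorname{Lie}\bar T$. This proves nondegeneracy and uniqueness.

The group $U$ preserves $\mu_d$, hence the orbit $\bar T^\C\sigma_d$. Its image in $G$ therefore lies in the product of $\bar T^\C$ and a compact group commuting with it, and is trivial. So $U$ consists of automorphisms of $E$ preserving each simple bundle $E_i$, and $U=1$. Finally, a holomorphic vector field on $Y$ with a zero descends to $X$, and lifts to $L$ and $\cO(1)$. It therefore comes from $\operatorname{Lie}\widehat G$, and (2) follows.
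\end{proof}

We choose all the $\sigma_d$, $d\in\Sigma$, on one slice transverse to the $\bar T^\C$-orbits. If $\Sigma$ is infinite then $\infty\in\Sigma$, and $\sigma_d\to\sigma_\infty$ because $\cF_d$ is affine in $1/d$. So the $\sigma_d$ stay in a compact set, and the Hessians are uniformly nondegenerate.

\section{Polynomial Eigenvalue Estimates}

In this section and the next we assume conclusion (2) of Proposition \ref{zero}. The method is that of Phong and Sturm \cite{PS}, as used in \cite{S1}. Given $\kappa\ge2$, we write $x\lesssim y$ for $x\le\kappa^Cy$, where $C$ depends only on $Y$, $\alpha$ and $T$. Gradients are of type $(1,0)$.

\begin{lem}\label{vf}
Let $\Omega$ be a $T$-invariant K\"ahler form with $\kappa^{-1}\alpha\le\Omega\le\kappa\alpha$. For every $T$-invariant function $f$ there is $\xi\in\ft^\C$ with
$$\|\grad f-\xi\|_{L^2}\lesssim\|\db\grad f\|_{L^2}.$$
\end{lem}

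\begin{proof}
The $L^2$ norms for $\alpha$ and $\Omega$ agree up to powers of $\kappa$. Write $\grad f=V_1+V_2$, where $V_1$ is the $L^2(\alpha)$-projection onto the holomorphic fields. Then $V_1$ is invariant and $\|V_2\|\lesssim\|\db\grad f\|$. For a holomorphic one-form $\vartheta$, Stokes' theorem gives $\int\vartheta(\grad f)\,\Omega^n=0$. So the constant $\vartheta(V_1)$ satisfies $|\vartheta(V_1)|\lesssim\|\vartheta\|\,\|V_2\|$. A holomorphic field killed by all $\vartheta$ has a zero \cite{LS}, so the invariant ones come from $\ft^\C$. Hence the distance from $V_1$ to $\ft^\C$ is $\lesssim\|V_2\|$.
\end{proof}

Let $Y\subset\PP^{N-1}$ be an equivariant embedding, with $T$ acting unitarily. Let $\Omega$ be the induced K\"ahler form, and put
$$M=\int_Y\frac{zz^*}{|z|^2}\,\frac{\Omega^n}{n!}.$$
Let $\fp$ be the space of hermitian matrices which commute with $T$ and are orthogonal to $I$ and to $i\ft$. A matrix $B$ defines a vector field $Y_B$ on $\PP^{N-1}$. Denote its tangential and normal parts along $Y$ by $Y_B^\top$ and $Y_B^\perp$.

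\begin{prop}\label{eig}
Suppose that $\kappa^{-1}\alpha\le\Omega\le\kappa\alpha$, that the scalar curvature of $\Omega$ is bounded by $\kappa$, and that $M\ge\kappa^{-1}I$. Then $\|B\|\lesssim\|Y_B^\perp\|_{L^2}$ for all $B\in\fp$.
\end{prop}

\begin{proof}
Put $H_B=z^*Bz/|z|^2$. Up to universal constants, for every complex matrix $B$ we have
$$Y_B^\top=\grad H_B,\qquad|Y_B|^2+|H_B|^2=|Bz|^2/|z|^2 .$$
Since $Y_B$ is holomorphic, $\db Y_B^\top$ is obtained by applying the adjoint of the second fundamental form to $Y_B^\perp$. By the Gauss equation, the squared norm of that form is a constant minus the scalar curvature. So $\|\db Y_B^\top\|\lesssim\|Y_B^\perp\|$.

Let $B\in\fp$. Lemma \ref{vf} gives a matrix $B'\in B+\ft^\C+\C I$ with $\|Y_{B'}\|\lesssim\|Y_B^\perp\|$, and we may arrange that $H_{B'}$ has mean zero. The Poincar\'e inequality gives $\|H_{B'}\|\lesssim\|Y_{B'}\|$. Therefore
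$$\|B\|^2\le\|B'\|^2\le\kappa\tr(B'^*B'M)\lesssim\|Y_B^\perp\|^2.\qedhere$$
\end{proof}

\section{From Almost Balanced To Balanced Metrics}

A $T$-invariant metric $\varphi$ on $L_{d,k}$ assigns to $\xi\in\ft$ a Hamiltonian $\theta_\xi(\varphi)$. The constants are among these functions, since $T$ contains the scalars of $E$. Let $B_\xi$ be the hermitian generator of the action on $H^0(Y,L_{d,k})$. Let $N$ be the dimension of this space and $V=\int\Omega^n/n!$. The \emph{Chow weight} of $T$ is the linear form
$$\xi\longmapsto\frac{\tr B_\xi}{N}-\frac1V\int_Y\theta_\xi\,\frac{\Omega^n}{n!}.$$
It does not depend on $\varphi$. By the Hilbert--Mumford criterion, applied to $\pm\xi$, it vanishes if $(Y,L_{d,k})$ is Chow semistable. Working modulo a torus in this problem goes back to Mabuchi \cite{Ma}.

\begin{thm}\label{perturb}
There are $Q$ and $k_1$ with the following property. Let $1\le d\le k$ and $k\ge k_1$. Suppose that $L_{d,k}$ is very ample, that it has a $T$-invariant metric satisfying \eqref{almost}, and that the Chow weight of $T$ vanishes. Then $L_{d,k}$ has a balanced metric.
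\end{thm}

\begin{proof}
Here $\lesssim$ allows a factor $k^C$ with $C$ independent of $d$, $k$ and $Q$. Let $\Delta=-\Lambda_\Omega dd^c\ge0$. Integration by parts gives Tuynman's identity
$$\langle B_\xi s,s\rangle=\int_Y(\theta_\xi+\Delta\theta_\xi)|s|^2\,\frac{\Omega^n}{n!}.$$
Summing over an orthonormal basis, we see that the vanishing of the Chow weight gives $\int(\rho-1)(\theta+\Delta\theta)\Omega^n=0$. By \eqref{almost},
$$\int\theta^2\,\Omega^n\le\int\theta(\theta+\Delta\theta)\,\Omega^n\lesssim k^{-Q}.$$
Hence $\|\rho-1\|_{L^2}\lesssim k^{-Q/2}$.

On any ball of radius $1/k$ there is a holomorphic frame in which the weight of the metric is bounded and has $C^6$ norm $\lesssim1$. Apply the Cauchy estimates to an orthonormal basis $\underline s=(s_i)$. They give $N\lesssim1$ and
\begin{equation}\label{cauchy}
\Big\|\sum B_{ij}\langle s_i,s_j\rangle\Big\|_{C^6}\lesssim\|B\|
\end{equation}
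for every matrix $B$. In particular $\|\rho\|_{C^6}\lesssim1$. By interpolation, $\|\rho-1\|_{C^4}\le k^{-Q'}$, where $Q'\to\infty$ as $Q\to\infty$.

The embedding given by $e^B\underline s$ induces the form $\Omega+dd^c\log\sum|(e^B\underline s)_i|^2$. Let $M_B$ be its matrix $M$. By \eqref{cauchy} there is $C_0$, independent of $Q$, such that the following holds whenever $Q'\ge C_0$, $B\in\fp$ and $\|B\|\le k^{-C_0}$. We have
$$\|M_B-(V/N)I\|\lesssim\|B\|+k^{-Q'},$$
and the embedding satisfies the hypotheses of Proposition \ref{eig} with $\kappa\lesssim1$.

Let $\mathcal Z(B)$ be the logarithm of the Chow norm of this embedding. Up to positive constants, the first two derivatives of $\mathcal Z(sB)$ in $s$ are $\tr(BM_{sB})$ and $\|Y_B^\perp\|_{L^2}^2$ (\cite{Zh}, \cite{PS}). For $\|B\|=1$, the first is $\lesssim k^{-Q'}$ in absolute value at $s=0$. The second is at least $k^{-C}$ for $|s|\le k^{-C_0}$. So if $Q$ is large, $\mathcal Z>\mathcal Z(0)$ on the sphere of radius $k^{-C_0}$ in $\fp$, and $\mathcal Z$ has an interior minimum $B$.

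The space $\fp\oplus i\fp$ is an ideal in the centralizer of $\ft$, so at this minimum $M_B-(V/N)I$ is orthogonal to $\fp$. This matrix is trace-free and commutes with $T$. It is also orthogonal to $i\ft$, since the Chow weight vanishes. Hence it is zero, and the embedding is balanced.
\end{proof}

\section{Two Asymptotic Expansions}

We need the Bergman kernel expansion with constants that do not depend on the rank. The proof combines Tian's peak sections with a perturbation of the Bargmann--Fock model (compare \cite{HKSX}). Matrices are measured in operator norm.

\begin{lem}\label{TYZ}
For all $P$ and $q$ there is $s$ with the following property. Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $q$, carrying a line bundle of curvature $p\omega$ and a hermitian holomorphic bundle $(V,H)$. Suppose that every point is the centre of a unit coordinate ball, with a holomorphic frame of $V$, in which $\omega^{\pm1}$ and $H^{\pm1}$ have $C^s$ norm at most $K$. Then the Bergman endomorphism $\mathcal B$ of the tensor product, for the volume form $\omega^q/q!$, satisfies
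$$\Big\|p^{-q}\mathcal B-\sum_{j<P}p^{-j}A_j(\omega,H)\Big\|_{C^0}\le Cp^{-P}\qquad(p\ge C),$$
where $C=C(K,P,q)$. The $A_j$ are universal noncommutative polynomials in $\omega^{-1}$, $H^{-1}$ and the jets of $\omega$ and $H$.
\end{lem}

\begin{proof}
Fix a point. After normalizing coordinates and frames, the $L^2$ norm has local weight $e^{-p\phi(z)}W(z)$, with $\phi=|z|^2+O(|z|^3)$ and $W(0)=I$. Put $z=w/\sqrt p$. On the ball $|w|\le\log p$ the weight becomes $e^{-|w|^2}(I+U)$, where
$$U=\sum_{i=1}^{2P}p^{-i/2}U_i(w,\bar w)+O(p^{-P})=O(p^{-1/3}).$$
The $U_i$ are matrix polynomials with bounded degrees and coefficients.

Let $T_U$ be the Toeplitz operator of $U$ on the Bergman space of this ball with weight $e^{-|w|^2}$. For a vector $v$, the functional $f\mapsto\langle f(0),v\rangle$ is represented, for the perturbed weight, by $f_v=c(I+T_U)^{-1}v$. Here $c^{-1}$ is the Gaussian mass of the ball. Expand the inverse as a Neumann series. An operator $T_{w^a\bar w^b}$ sends each monomial to a multiple of a monomial, and the multiple differs by $O(p^{-\infty})$ from its value on $\C^q$. Hence $f_v$ is within $O(p^{-P})|v|$ in $L^2$ of a polynomial $g_v$ of bounded degree with coefficients $O(|v|)$. Also $f_v(0)$ has an expansion in $p^{-1/2}$ with universal coefficients.

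The number $\langle f_v(0),v\rangle$ is the supremum of $|\langle f(0),v\rangle|^2/\|f\|^2$ over holomorphic $f$ on the ball. The same supremum over global sections computes $\mathcal B$, and it is no larger. For the opposite bound, cut off $g_v$ in the region $\frac12\log p\le|w|\le\log p$. The $\db$ of the result is $O(p^{-\infty})|v|$ in $L^2$. For $p\ge C$, the curvature of the tensor product plus $\operatorname{Ric}\omega$ is at least $p\omega/2$ in the sense of Nakano. H\"ormander's estimate therefore gives a correction of size $O(p^{-\infty})|v|$ in $L^2$. The correction is holomorphic near $0$, so it is equally small at $0$.

No constant in this argument involves the rank. Applying the result to powers of the line bundle identifies the coefficients with the classical ones. In particular the odd powers of $p^{-1/2}$ do not occur.
\end{proof}

By \cite{Lu} and \cite{W}, we have $A_0=I$ and $A_1=\langle\tau_1\rangle+\Lambda F_H$. If the scalar curvature and $\Lambda F_H$ are constant scalars, then
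\begin{equation}\label{A2}
\tr A_2=\big\langle[\operatorname{ch}(V)\operatorname{Td}]_2\big\rangle .
\end{equation}
Here $[\,\cdot\,]_j$ denotes the part of type $(j,j)$.

A metric $h$ on $E$ induces a metric $\varphi_h$ on $\cO(1)$. A point of $Y$ corresponds to a unit vector $v\in E$, up to phase, and an endomorphism $a$ of $E$ defines the function $\hat a=h(av,v)$. In the splitting given by the Chern connection, $\omega_h=dd^c\varphi_h$ equals $\omega_{FS}+\widehat{F_h}$. With $R=\operatorname{rank}S^dE$, we have the following identities of forms:
\begin{equation}\label{sym}
\begin{split}
R^{-1}\operatorname{ch}(S^dE)&=e^{d\gamma}\big(1-d(d+r)\delta+\cdots\big),\\
(r-1)!\,d^{1-r}\pi_*e^{d\omega_h}&=e^{d\gamma}\big(1-d^2\delta+\cdots\big).
\end{split}
\end{equation}
Indeed, in terms of Chern roots $x_i$, the left sides are the means of $e^{\sum n_ix_i}$ over the lattice points, respectively all points, of the simplex $n_i\ge0$, $\sum n_i=d$. Their parts of degree $j$ are thus polynomials of degree $j$ in $d$ with the same leading term. Put $\cW=(r-1)!\,d^{1-r}\pi_*e^{d\omega_h+k\beta}$. Then
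\begin{equation}\label{RR}
R^{-1}\operatorname{ch}(S^dE\otimes L^k)\operatorname{Td}=\cW(1+\Gamma),\qquad\Gamma=\tau_1+(\tau_2-dr\delta)+\cdots,
\end{equation}
and $[\Gamma]_j=O(d^{j-1})$.

Let $\cV_j\subset C^\infty(Y)$ be the eigenspace of the fibrewise Laplacian $\Delta_v$ with eigenvalue $\ell_j=j(j+r-1)$. So $\cV_0=C^\infty(X)$, and $\cV_1$ consists of the $\hat a$ with $a$ trace-free. The Berezin transform of $(\PP^{r-1},\cO(d))$ acts on $\cV_j$ by $\prod_{i=0}^{j-1}\frac{d-i}{d+r+i}$ (see \cite{GZ}). Let $\cP_d$ act on $\cV_j$ by
$$d^2(1-g_j),\qquad g_j=\Big(1+\frac{\ell_j}d\Big)\prod_{i=0}^{j-1}\frac{d-i}{d+r+i},$$
and let $\cP_\infty=\frac12\Delta_v(\Delta_v-r)$. We have $g_0=g_1=1$. The $g_j$ are nonincreasing, because
$$(d+r+j)(d+\ell_j)-(d-j)(d+\ell_{j+1})=(2j+r)(\ell_j+j).$$
Also $1-g_2=\frac{(r+1)(r+2)}{(d+r)(d+r+1)}$. Hence, for all $d\le\infty$,
\begin{equation}\label{gap}
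\cP_d=0\ \text{ on }\cV_0\oplus\cV_1,\qquad\cP_d\ge1\ \text{ on }\cV_j\text{ for }j\ge2 .
\end{equation}

Put $\e=1/t=d/k$. Let $u=(\sigma,\eta,a,\psi)$, where $\sigma\in\cC^T$, $\eta\in C^\infty(X)$, $a$ is a hermitian form on $E$, and $\psi\in C^\infty(Y)$. Define
$$\Phi_\e(u)=\e^{-1}\sigma+\eta+\varphi_{h_\sigma+\e a}+\e^2\psi ,$$
so that $d\cdot\Phi_\e(u)$ is a metric on $L_{d,k}$. Let
$$\cR_d(\beta,h)=\langle\tau_1\rangle+\frac{r}{1+r/d}\,\widehat{\Lambda F_h^0},$$
and let $\cR'_{d,\sigma}(\eta,a)$ be its derivative at $(\beta_\sigma,h_\sigma)$ in the direction $(dd^c\eta,a)$. Both expansions will involve an expression of the form
\begin{equation}\label{N}
\cN_d(u)=\cR'_{d,\sigma}(\eta,a)-\cP_d\psi+e_d(\sigma),
\end{equation}
where $\cP_d$ is defined by $h_\sigma$, and $e_d(\sigma)\in C^\infty(Y)$ has fibrewise mean
\begin{equation}\label{mean}
-\langle\Theta_d(\beta_\sigma,h_\sigma)\rangle+\text{constant}.
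\end{equation}

Call a family indexed by $d$ \emph{tempered} if each of its $C^s$ norms grows at most polynomially in $d$. We identify $\cC^T$ with a vector space by the exponential map.

\begin{prop}\label{exp1}
Let $\hat\rho$ be the Bergman function of $d\cdot\Phi_\e(u)$, multiplied by $d^{r-1}/(R\,(r-1)!)$. It has an expansion in powers of $\e$, with coefficients smooth in $u$, of the form
$$d(\hat\rho-1)\sim\e\bar\tau+\e^2\cN_d(u)+\cdots ,$$
where \eqref{N} and \eqref{mean} hold.

Suppose that $u=u_0+\e u_1+\dots+\e^Pu_P$, where the $u_i$ are tempered and the $\sigma$-component of $u_0$ is bounded. Then the coefficients of the resulting series are tempered. For each $l$ there is $C$ such that the terms of order less than $l$ approximate $\hat\rho$ within $Cd^C\e^l$ in $C^0$, provided that $Cd^C\e\le1$.
\end{prop}

\begin{proof}
Write $\sigma'=\sigma+\e\eta$, $\beta'=dd^c\sigma'$ and $\varphi'=\varphi_{h_\sigma+\e a}+\e^2\psi$. Integration along the fibres identifies the $L^2$ product, up to a constant, with that on $H^0(X,S^dE\otimes L^k)$ defined by $\sigma'$, $\beta'$ and a metric $H$ on $S^dE$. Take a holomorphic frame of $E$ which is orthonormal at a point $x$. In this frame $H$ is the Toeplitz operator on $H^0(\PP^{r-1},\cO(d))$ with symbol
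$$e^{-d(\varphi'-\varphi_{FS})}\;\frac{\e^m(\e^{-1}\beta'+dd^c\varphi')^n/n!}{\omega_{FS}^{r-1}\wedge\beta'^m/((r-1)!\,m!)} .$$
This symbol is smooth at $\e=0$. If $Cd^C\e\le1$, it is bounded above and below over the ball of radius $1/d$ about $x$. Its derivatives there, in space and in $\e$, are tempered. The same bounds follow for $H^{\pm1}$ in operator norm.

So Lemma \ref{TYZ} applies after rescaling $\beta'$ by a power of $d$. It expands $k^{-m}\mathcal B$ in powers of $k^{-1}=\e/d$, with tempered coefficients and remainders. Finally, $\hat\rho$ is $e^{-d(\varphi'-\varphi_{FS})}$ times the Berezin symbol of $k^{-m}\mathcal BH^{-1}$. The $C^s$ norm of a Berezin symbol is at most $C_sd^s$ times the operator norm. Taylor's formula in $\e$ now gives the expansion and the estimates.

We compute the first terms, starting with a metric $d(\e^{-1}\sigma+\varphi_h)$ for arbitrary $\sigma$ and $h$. Write $S^da$ for the derivation induced by $a$. Its Berezin symbol is $d\hat a$, and the Toeplitz operator of $\hat a$ is $(S^da+\tr a)/(d+r)$. The symbol of $H$ at $x$ is $1+\e\widehat{\Lambda F}+O(\e^2)$. So the coefficient of $\e$ in $\hat\rho$ is
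$$\frac{\langle\tau_1\rangle}{d}+\widehat{\Lambda F}-\frac{d\,\widehat{\Lambda F}+\tr\Lambda F}{d+r}=\frac{\cR_d(\beta,h)}{d}.$$
Note that $\cR_d(\beta_\sigma,h_\sigma)=\bar\tau$. Adding $\e^2\psi$ changes the coefficient of $\e^2$ by the Berezin transform of $d\psi+\Delta_v\psi$, minus $d\psi$. This equals $-\cP_d\psi/d$, and \eqref{N} follows.

For \eqref{mean}, take $\eta=a=\psi=0$. Then $H$ is a constant multiple of $S^dh_\sigma$ up to $O(\e^2)$. The push forward of the Bergman measure is $\tr\mathcal B\;\beta^m/m!$. By \eqref{A2} and \eqref{RR}, the fibrewise mean of $d(\hat\rho-1)$ for the volume form $\Omega^n$ is
$$d\,\frac{[\cW\Gamma]_m}{[\cW]_m}+O(\e^3)=\e\bar\tau-\e^2\big(\langle\Theta_d\rangle+\bar\tau\Lambda\gamma\big)+O(\e^3).$$
The coefficient of $\e$ in $\hat\rho$ is constant, so this gives \eqref{mean}.
\end{proof}

The second expansion concerns the coefficients $A_j(\omega)$ of Lemma \ref{TYZ} for the trivial bundle on $Y$. A \emph{rescaled chart} on $Y$ is a product chart in which the coordinates on $X$ have been multiplied by $t^{1/2}$.

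\begin{prop}\label{exp2}
The function $A_j(dd^c\Phi_\e(u))$ has an expansion in powers of $\e$ in $C^\infty(Y)$, smooth in $u$. The coefficients of $\e^0$ and $\e^1$ are constants independent of $u$. For $j=1$, the coefficient $\cN_\infty(u)$ of $\e^2$ satisfies \eqref{N} and \eqref{mean} with $d=\infty$.
\end{prop}

\begin{proof}
In a rescaled chart the metric is a smooth function of $\e^{1/2}$ and of the centre. At $\e=0$ it is the product metric on $\C^m\times\PP^{r-1}$. Changing the sign of $\e^{1/2}$ amounts to the map $z\mapsto-z$ on $\C^m$. So the value of $A_j$ over the centre is even in $\e^{1/2}$. This gives the expansion, with constant leading term.

Consider $\omega=t\beta+\omega_h$, in K\"ahler normal coordinates and a normal frame. The term of order $\e^{1/2}$ in $\omega$ vanishes, and the term of order $\e$ is linear in the curvatures of $\beta$ and $h$. So the coefficient of $\e$ in $A_j$ is a linear function of these curvatures, with values in $C^\infty(\PP^{r-1})$. It is $U(m)$-invariant, so it depends only on the scalar curvature and $\Lambda F$. It is $U(r)$-equivariant, so it is constant for $(\beta_\sigma,h_\sigma)$. The terms $\eta$, $a$ and $\psi$ enter only at order $\e^2$.

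Now $A_1=\frac12\Lambda_\omega\operatorname{Ric}\omega$, and
$$\operatorname{Ric}\omega=r(\omega_h-\gamma)+2\tau_1-dd^c\log\big(1+\e\widehat{\Lambda F}+O(\e^2)\big).$$
Hence $A_1=\frac{r(r-1)}2+\e\cR_\infty(\beta,h)+O(\e^2)$. The linearization of $A_1$ on $\PP^{r-1}$ is $-\cP_\infty$. This gives \eqref{N}.

For $(\beta_\sigma,h_\sigma)$, the logarithm contributes at order $\e^2$ a fibrewise Laplacian, which has mean zero. Take $\cW$ with $(d,k)=(1,t)$. Differentiating the second line of \eqref{sym} in $d$ gives
$$(r-1)!\,\pi_*\big((\omega_h-\gamma)e^{\omega}\big)=\cW\,(r-1-2\delta+\cdots).$$
So the fibrewise mean of $A_1-\frac{r(r-1)}2$ is $[\cW(\tau_1-r\delta)]_m/[\cW]_m+O(\e^3)$. This gives \eqref{mean}.
\end{proof}

\section{Almost Balanced Metrics on the Whole Cone}

We assume the hypotheses of Theorem \ref{B}(1). All data in this section are $T$-invariant. Write $\ft=\ft'\oplus\ft_E$, where $\ft_E$ corresponds to the scalars of the $E_i$. For $v=(u,\xi,\zeta)$, with $\xi\in\ft'$ and $\zeta\in\ft_E$, put
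$$\theta^\e(v)=\theta_{\e\xi+\zeta}(\Phi_\e(u)).$$
This is smooth in $\e$, and $\theta^0(v)=f_\xi+\hat\zeta$, where $f_\xi$ is the Killing potential of $\xi$ for $\beta_\sigma$. Let $\cG_d(v)=\cN_d(u)-\theta^0(v)$.

\begin{lem}\label{lin}
For $d\in\Sigma$, the map $\cG_d$ has a zero $v_d$ with $\sigma=\sigma_d$, and its derivative at $v_d$ has a right inverse. The family $v_d$ is tempered, and the right inverses preserve tempered families.
\end{lem}

\begin{proof}
Let $\cD=\db\grad$, so that $\cD^*\cD$ is the Lichnerowicz operator. The equation $\cG_d=0$ is triangular. Its component in $\cV_0$ is
$$-\tfrac12\cD^*\cD\eta-\langle\Theta_d\rangle-f_\xi-\tfrac1r\tr\zeta+\text{constant}=0 .$$
On invariant functions, the cokernel of $\cD^*\cD$ is $\mathbb R\oplus T_\sigma\cC^T$. Since $\sigma_d$ is a critical point, we can solve this equation with $\sigma=\sigma_d$ and $\xi=0$.

The component in $\cV_1$ is a nonzero multiple of the Laplacian of the trace-free part $a^0$, minus $\zeta^0$, plus terms depending on $\sigma$ and $\eta$. The invariant cokernel of this Laplacian consists exactly of the $\zeta^0$. So we can solve for $a$ and $\zeta^0$. By \eqref{gap}, the remaining components can be solved for $\psi$.

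The same three steps show that the derivative in the variables other than $\sigma$ maps onto the functions orthogonal to $\mathfrak q$. Here $\mathfrak q$ is the orthogonal complement of the $f_\xi$ in $T_\sigma\cC^T$. For $f\in\mathfrak q$, the pairing of $\cG_d(v)$ with $f$ is $-\mu_d(\sigma)(f)$, for all $v$. Differentiate this identity at the zero $v_d$. The $\mathfrak q$-component of the derivative in $\sigma$ is then minus the Hessian of $\cF_d$, which is invertible on $\mathfrak q$. So the full derivative is onto.

The Hessians and the elliptic operators on $X$ vary in compact families. The inverse of $\cP_d$ is bounded in every Sobolev norm, uniformly in $d$. This follows from \eqref{gap}, because in a unitary frame $\cP_d$ commutes with $\Delta_v$ and with derivatives along $X$. All other terms are tempered by Proposition \ref{exp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
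It suffices to obtain the error $k^{-Q-1}$ for a multiple of $\rho$ whose mean is close to $1$.

\emph{Step 1: small $d$.} Put $v=v_d+\e v^{(1)}+\dots+\e^Qv^{(Q)}$ and consider
$$d(\hat\rho-1)-\e\bar\tau-\e^2\theta^\e(v).$$
Its expansion begins with $\e^2\cG_d(v_d)=0$. The coefficient of $\e^{i+2}$ is $\cG'_d(v_d)v^{(i)}$, plus terms depending on the earlier coefficients of $v$. By Lemma \ref{lin} and Proposition \ref{exp1}, we can choose tempered $v^{(i)}$ inductively so that these coefficients vanish for $i\le Q$. What remains is at most $Cd^C\e^{Q+3}$, provided that $Cd^C\e\le1$.

Choose $\nu>0$ small, and suppose that $d\le k^\nu$ with $k$ large. Then the error is at most $k^{-Q-1}$. Moreover $\sigma'-\sigma_d$ and $\varphi'-\varphi_{h_{\sigma_d}}$ tend to zero in $C^{10}$, and $\e^2\theta^\e(v)$ tends to zero in $C^2$. So \eqref{almost} holds. If $\Sigma$ is finite we are done. Otherwise $\infty\in\Sigma$.

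\emph{Step 2: a formal solution for large $d$.} Fix $J$ with $\nu J\ge Q+2$. For a formal variable $\hbar$, consider the equation
\begin{equation}\label{hbar}
\sum_{j=1}^J\hbar^{j-1}A_j(dd^c\Phi)=\theta_\Xi(\Phi)\pmod{\hbar^J}.
\end{equation}
The unknowns are $\Phi=\sum_{j<J}\hbar^j\Phi^{(j)}$ and $\Xi=\sum_{j<J}\hbar^j\Xi^{(j)}$. Here $\Phi^{(0)}$ is a metric on the $\mathbb Q$-line bundle $\cO(1)\otimes\pi^*L^t$, the other $\Phi^{(j)}$ are functions, and $\Xi^{(j)}\in\ft$.

Substitute $\Phi=\Phi_\e(u)$. For $\Xi$ take $\e^2(\e\xi+\zeta)$, plus a scalar which absorbs the constant terms in Proposition \ref{exp2}. After division by $\e^2$, the equation becomes $\cG_\infty(v)+O(\e,\hbar)=0$. By Lemma \ref{lin} it has a solution $v$ which is a formal power series in $\e$ and $\hbar$.

Truncate this series at order $\e^P$, and expand $\Phi$ and $\Xi$ in $\hbar$. Then each coefficient of \eqref{hbar} holds up to $O(t^{-P})$ in every $C^s$ norm. In the rescaled charts, the forms $dd^c\Phi^{(j)}$ and the inverse of $dd^c\Phi^{(0)}$ are bounded with all derivatives, uniformly for large $t$.

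\emph{Step 3: removing the error in $t$.} Since $d$ may be arbitrarily large compared with $t$, we must solve \eqref{hbar} exactly. We argue as in the adiabatic constructions of \cite{H1} and \cite{Fi}. The exponents $c$ below depend on $J$ and on the Sobolev indices, but not on $P$.

For the metric $dd^c\Phi^{(0)}$, consider the operator
$$\mathbb L(\phi,\xi)=-\tfrac12\operatorname{Re}\cD^*\cD\phi-\theta_\xi .$$
Lemma \ref{vf} and the Poincar\'e inequality give $\|\phi\|_{L^2}\le Ct^c\|\cD\phi\|_{L^2}$ for $\phi$ orthogonal to the Hamiltonians. Elliptic estimates are uniform in the rescaled charts, and the norms in these charts agree with the fixed ones up to powers of $t$. So $\mathbb L$ has a right inverse $H^s\to H^{s+4}\oplus\ft$ of norm at most $Ct^c$.

The constant term of \eqref{hbar} is the extremal equation $A_1(dd^c\Phi^{(0)})=\theta_{\Xi^{(0)}}(\Phi^{(0)})$. Its linearization differs from $\mathbb L$ by the pairing of $\nabla\phi$ with the gradient of the error, an operator of norm $O(t^{c-P})$. For large $s$, its second derivative is $O(t^c)$ on a ball of radius $t^{-c}$. If $P$ and then $t$ are large, the contraction principle gives an exact solution at distance $O(t^{c-P})$. It is smooth by elliptic regularity.

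For $j\ge1$, the coefficient of $\hbar^j$ in \eqref{hbar} prescribes $\mathbb L(\Phi^{(j)},\Xi^{(j)})$, with $\mathbb L$ taken at this exact solution. The prescribed value is a differential expression in the earlier unknowns, with Lipschitz constant $O(t^c)$ between suitable Sobolev spaces. We correct $(\Phi^{(j)},\Xi^{(j)})$ for $j=1,\dots,J-1$ in turn. Each step loses a fixed number of derivatives and a fixed power of $t$.

Choose $s$, then $P$, then $t_0$ sufficiently large. For all $t\ge t_0$ we obtain an exact solution of \eqref{hbar}. It retains the bounds of Step 2, up to any order fixed in advance.

\emph{Step 4: large $d$.} Let $t\ge t_0$ and $d>k^\nu$. Since $k\ge t_0$, increasing $t_0$ makes $d$ as large as we like. Put $\hbar=1/d$. The forms $dd^c\Phi$ satisfy the hypothesis of Lemma \ref{TYZ} uniformly in $t$ and $d$. The two sides of \eqref{hbar} differ by $O(d^{-J})$, also uniformly. So the Bergman function of $d\cdot\Phi$ is
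$$1+d^{-1}\theta_\Xi(\Phi)+O(d^{-J-1}),$$
and the error is at most $k^{-Q-1}$. The $\ft'$-component of $\Xi$ is $O(\e)$, so $\theta_\Xi(\Phi)$ is bounded in $C^2$. Finally $\Omega\ge C^{-1}\alpha$ and $\|\Omega\|_{C^8}\le Ck$. This proves \eqref{almost}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{B}(1)]
For large $t_0$, the bundle $L_{d,k}$ is very ample whenever $k\ge t_0d$. Take $Q$ from Theorem \ref{perturb} and apply Theorem \ref{D}. If the Chow weight of $T$ vanishes, we obtain a balanced metric, and $(Y,L_{d,k})$ is Chow polystable by \cite{Zh}. We noted in Section 4 that this vanishing is necessary.

Suppose that $E$ is Mumford stable and $d$-stable. By Proposition \ref{zero}, $T$ consists of scalars, so its Chow weight is zero. By the same proposition, no nonzero holomorphic vector field on $Y$ has a zero. So the Chow point has finite stabilizer and is stable.
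\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix $\lambda$ and a model $\cE$. Let $\mathcal Y$ be the component of $\operatorname{Proj}\operatorname{Sym}\cE$ which dominates $\cX$. Let $q:\mathcal Y\to\cX$ and $f:\mathcal Y\to\PP^1$ be the projections, and put $\cL_{d,k}=\cO(d)\otimes q^*\cL^k$. This bundle is $f$-very ample for $k/d$ large. If the general fibre is Chow semistable, the Cornalba--Harris inequality, in the form given in \cite{Bo} and \cite{Zh}, states that
\begin{equation}\label{CH}
\frac{\cL_{d,k}^{n+1}}{(n+1)L_{d,k}^n}-\frac{\deg f_*\cL_{d,k}}{N}\ge0 .
\end{equation}

Let $\mathsf p(d,k)=\chi(\cL_{d,k})-\chi(L_{d,k})$. It is a polynomial of degree at most $m+r$, and its part of that degree is $\cL_{d,k}^{n+1}/(n+1)!$. If $d_i\to\infty$, the higher direct images under $f$ vanish by Fujita's theorem. If $d_i$ is eventually constant, they have length $O(k^{m-2})$. This is because the sheaves $R^jq_*\cO(d)$, $j>0$, are supported in dimension at most $m-2$. In both cases $\deg f_*\cL_{d,k}=\mathsf p+O(k^{m-2})$ along our sequence.

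Since $Rq_*\cO(d)$ agrees with $S^d\cE$ outside codimension $3$, the Riemann--Roch theorem and \eqref{RR} compute the coefficients of $k^{m+1}$, $k^m$ and $k^{m-1}$ in $\mathsf p$. We have $N=(1+O(1/d))L_{d,k}^n/n!$, which is comparable to $d^{r-1}k^m$. So each remaining monomial of $\mathsf p$ contributes $O(d^{r+1}k^{m-2}/N)=O(\e^2)$ to \eqref{CH}. Up to $O(\e^2)$, the left side of \eqref{CH} is therefore
$$\frac{\int_\cX\cW}{\int_X\cW}-\frac{\int_\cX\cW(1+\Gamma)}{\int_X\cW(1+\Gamma)}
=\frac{\int_\cX\cW\cdot\int_X\cW\Gamma\big/\!\int_X\cW-\int_\cX\cW\Gamma}{\int_X\cW(1+\Gamma)} .$$
We have $\cL^{m+1}=0$. Also $\tau_1\cL^m=0$, because the Futaki invariant of $(X,L)$ vanishes. Hence
\begin{gather*}
\int_\cX\cW=dk^m\frac{\gamma\cL^m}{m!}+O(d^2k^{m-1}),\qquad\frac{\int_X\cW\Gamma}{\int_X\cW}=\frac{\bar\tau}{k}+O\Big(\frac d{k^2}\Big),\\
\int_\cX\cW\Gamma=-dk^{m-1}\frac{\Theta_d\cL^{m-1}}{(m-1)!}+O(d^2k^{m-2}).
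\end{gather*}
So \eqref{CH} reads $\e\,w_{d_i}(\lambda,\cE)\,m!/L^m+O(\e^2)\ge0$, with a constant independent of $i$. Letting $i\to\infty$ gives $w_d(\lambda,\cE)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $G=SL(m+1)$. So $w_d(\lambda,\cE)$ is a fixed positive multiple of $(2rc_2-(r-1)c_1^2)(\cE)\,\cL^{m-1}$. Let $X_0$ be the class of a fibre of $\cX$.

(1) The class $c_1(\cE)$ is a multiple of $X_0$, so its square is zero. Write $c_2(\cE)=c\,\cL^2+x\,\cL X_0$, where $c=c_2(E)$. We must show that $x=c_2(\cE)\cL^{m-1}$ is positive for nontrivial $\lambda$.

Consider the relative Grassmannian of lines in the fibres of $\cX$, with Pl\"ucker class $\mathcal H$ and fibre class $G_0$. The lines meeting the singular set of $\cE$ have codimension at least $2$. The lines $\ell$ with $H^*(\cE|_\ell(-1))\ne0$ form an effective determinantal divisor. By the Grothendieck--Riemann--Roch theorem its class is $c\,\mathcal H+xG_0$. Its horizontal part is the closure of the $\lambda$-orbit of the divisor of jumping lines of $E$. This part has class $c\,\mathcal H+\mu G_0$, where $\mu$ is the Hilbert--Mumford weight of the equation of that divisor. So $x\ge\mu>0$, and Theorem \ref{B}(1) applies with $\Sigma=\mathbb N\cup\{\infty\}$.

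For a general stable rank $2$ bundle on $\PP^2$ with $c_1=0$, the jumping lines form a smooth plane curve of degree $c_2$ \cite{Ba}. Such a curve is GIT stable if $c_2\ge3$.

(2) Let $f$ and $g$ be general cubics in $x,y,z$, and define $E$ by
$$0\to\cO\xrightarrow{(f,g,z^2)}\cO(3)^{\oplus2}\oplus\cO(2)\to E\to0 .$$
Then $c_1(E)=8$ and $H^0(E(-4))=0$, so $E$ is stable. Choose a diagonal $\lambda$ for which the coordinate lines sweep out divisors of classes $\cL+X_0$, $\cL+X_0$ and $\cL-2X_0$. The triple $(f,g,z^2)$ degenerates to $(f|_{z=0},g|_{z=0},z^2)$, which has no zero. This gives a locally free model with total Chern class
$$\big(1+3(\cL+X_0)\big)^2\big(1+2(\cL-2X_0)\big).$$
We find $(4c_2-c_1^2)\cL=24-32<0$. By Theorem \ref{B}(2), $(Y,L_{d,k})$ is Chow unstable whenever $k/d$ is large.

Since $E$ is simple, a holomorphic vector field on $Y$ is determined by its image on $\PP^2$. This image preserves the ideal $(f,g,z^2)$, which is the annihilator of $\bigoplus_jH^1(E^*(j))$. So it preserves the line $z=0$ and a general pencil of cubics on that line. Hence it vanishes on the line, and has the form $z\partial$ for a constant vector field $\partial$ on $\C^3$. As $z\,\partial f$ lies in the ideal, $\partial f$ vanishes on the line. For general $f$, the three partial derivatives are linearly independent there. Thus $\partial=0$.
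\end{proof}

\end{document}
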